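\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Cg}{\mathcal C_g}
\newcommand{\Hg}{\mathcal H_g}
\newcommand{\D}{\mathsf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Homology cylinders: a short comparison of two filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levine's theorem comparing the Goussarov--Habiro
filtration of the group of homology cylinders with the relative weight
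filtration. We work over the integers and obtain the corrected form of the
theorem, which was conjectured by Levine and established by Conant,
Schneiderman and Teichner. Their discrete Morse theory is replaced by a diagram
chase, using only that a free Lie ring has no homology in dimensions two and
three. The effect of clasper surgery is read off from the meridians of the
surgery link.
\end{abstract}

\subjclass[2020]{57K20, 57K16, 17B01}
\keywords{Homology cylinder, clasper, Johnson homomorphism, free Lie ring}
\maketitle

\section{Introduction}

Homology cylinders over a surface of genus $g$, taken up to homology bordism,
form a group $\Hg$ which contains the mapping class group. It has two natural
filtrations. The \emph{relative weight filtration} comes from the action on the
nilpotent quotients of the surface group. Garoufalidis and Levine \cite{GL}
identified its graded pieces $\G_k^w$ with groups $\D_k$ built from a free Lie
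ring. The \emph{finite-type filtration} comes from the clasper surgery of
Goussarov \cite{Go} and Habiro \cite{H}. We denote its graded pieces by $\G_k^Y$.

The main theorem on these filtrations in Levine's paper \cite[Theorem 3]{L1}
says that the second is contained in the first, that surgery defines a map
$\theta_k$ from a group of trees $\A_k^t$ onto $\G_k^Y$, and that the composite
\[
\A_k^t\xrightarrow{\ \theta_k\ }\G_k^Y\longrightarrow\G_k^w\cong\D_k
\]
is an explicit combinatorial map $\eta_k$. As printed, it also says that
$\theta_k$ is always an isomorphism and that $\eta_k$ is one for $k>1$. These
last two statements are false over $\Z$. Levine withdrew them in \cite{L2},
proved them rationally, and conjectured the correct integral statement. After
further progress in \cite{L3}, the conjecture was proved by Conant, Schneiderman
and Teichner \cite{CST1}. The outcome is that $\theta_k$ is an isomorphism when
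$k$ is even or $k=1$, and that the remaining assertions fail only by specified
elements of order two. This corrected theorem is Theorem~\ref{th.main} below.
In Remark~\ref{rem.sharp} we explain why the corrections are unavoidable.

The difficulty is algebraic: one has to rule out unexpected torsion in
$\A_k^t$. The only proof we know of is the one in \cite{CST1}, which occupies
most of a paper of 46 pages. It uses complexes of trees with vertices of
arbitrary valence, discrete gradient vector fields modelled on the Hall basis
algorithm (one over $\Z[\frac12]$ and one over $\Z/2$), and a further vector
field to compare rooted and unrooted trees. In Section~\ref{sec.alg} we replace
all of this by a comparison of two Chevalley--Eilenberg complexes. The comparison
is an integral version of the end of an exact sequence of Pirashvili \cite{P},
who worked over a field of characteristic other than $2$ (see also the
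introduction of \cite{C}). The description of trees by invariant bilinear and
quadratic forms is developed in \cite{CST3}. Our observation is that, for a free
Lie ring, Pirashvili's comparison works over $\Z$ and computes the kernel and
cokernel of $\eta_k$ exactly.

Section~\ref{sec.top} contains the topology. The bordism which disposes of graphs
with a cycle is Levine's \cite{L1}, and we only shorten its construction. The
formula for surgery on a tree is also known \cite{GL,L1}. We obtain it by an
induction on meridians, with no Kirby moves. The relation between claspers and
commutators on which this rests is familiar from \cite{H,CT}.

As in \cite{L1}, we take for granted the surgery map of Goussarov and Habiro and
the theorem of Garoufalidis and Levine. We also quote the homology of a free Lie
ring and, in degree one, a formula for the Rochlin invariant. No result of
\cite{L1,L2,L3,CST1} is used in the proofs of the three theorems below. The parts
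of \cite{L1} on string links and the Lagrangian filtration are not discussed.

\section{Homology cylinders}

\subsection{Preliminaries}

Let $\Sigma$ be a compact oriented surface of genus $g$ with one boundary circle.
Put $F=\pi_1(\Sigma)$ and $H=H_1(\Sigma)$. We write
$\Pi=\Pi_1\supseteq\Pi_2\supseteq\cdots$ for the lower central series of a group
$\Pi$. Let $L=\bigoplus_{n\ge1}L_n$ be the free Lie ring on $H$, so that
$L_n=F_n/F_{n+1}$. It is a free abelian group and it imbeds in the tensor algebra
of $H$. Let $\D=\bigoplus_{k\ge0}\D_k$, where $\D_k$ is the kernel of the bracket
$H\otimes L_{k+1}\to L_{k+2}$.

A \emph{homology cylinder} is a compact oriented $3$-manifold $M$ with its
boundary identified with $\partial(I\times\Sigma)$, such that the two inclusions
$i^\pm\colon\Sigma\to M$ are homology isomorphisms. Under stacking, the
diffeomorphism classes form a monoid $\Cg$ and the homology bordism classes form
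a group $\Hg$. By Stallings' theorem \cite{St}, $i^\pm$ induce isomorphisms on all
lower central quotients. So $M$ determines an automorphism
$\rho_k(M)=(i^-)^{-1}i^+$ of $F/F_{k+1}$, which depends only on its class in
$\Hg$. Set $\F_k^w=\Ker\rho_k\subseteq\Hg$ and $\G_k^w=\F_k^w/\F_{k+1}^w$.

For $M\in\F_k^w$, the map $\xi\mapsto\rho_{k+1}(M)(\xi)\,\xi^{-1}$ defines an
element $J_k(M)$ of $\operatorname{Hom}(H,L_{k+1})$. We identify this group with
$H\otimes L_{k+1}$ by the intersection form, so that $a\otimes c$ is the map
$\xi\mapsto(\xi\bullet a)c$. The theorem of \cite{GL} is that $J_k$ induces an
isomorphism $\G_k^w\cong\D_k$ for $k\ge1$.

\subsection{Claspers and the finite-type filtration}

Let $G$ be a connected unitrivalent graph with $k\ge1$ trivalent vertices. We call
$k$ its \emph{degree}. For a half-edge $h$, let $\bar h$ be the other half of the
same edge. Attach a circle to each univalent vertex and imbed the result, with a
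framing, in the interior of an oriented $3$-manifold $M$. Let $N$ be a regular
neighborhood, which is a handlebody. The associated \emph{clasper} is a framed link
$C\subset N$ with one component $K_h$ for each half-edge $h$:
\begin{itemize}
\item at a univalent vertex the component is the attached circle, called a
\emph{leaf};
\item at a trivalent vertex the three components are $0$-framed Borromean rings;
\item along each edge, $K_h$ and $K_{\bar h}$ are drawn out and clasped once.
\end{itemize}
If $M$ is a homology cylinder, so is the surgered manifold $M_C$. Surgeries on
claspers of degree $k$ generate the relation of \emph{$Y_k$-equivalence}. Let
$\F_k(\Cg)$ be the class of $I\times\Sigma$, and let $\G_k(\Cg)$ be its quotient by
$Y_{k+1}$-equivalence.

An \emph{$H$-graph} is a graph as above with a cyclic order at each trivalent
vertex and a label $a_v\in H$ at each univalent vertex $v$. Let $\T_k$ be the
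abelian group generated by $H$-trees of degree $k$, modulo the AS and IHX relations
and linearity in the labels. For $k\ge2$, Habiro's group $\A_k$ is generated by all
$H$-graphs of degree $k$ with ordered univalent vertices. It has the same relations
and one more, which expresses the effect of a change of order by graphs with a
cycle. So its quotient by the graphs with a cycle is $\A_k^t=\T_k$. The group
$\A_1=\A_1^t$ is generated by $H$-trees of degree one whose labels also record a
framing mod $2$. It is isomorphic to $\Lambda^3H\oplus V$, where $V$ is a
$\Z/2$-vector space of dimension $\binom{2g}2+2g+1$.

We use the following result of Goussarov and Habiro (see \cite[\S8.5]{H},
\cite{GGP}, \cite{HM}, and \cite{MM} for $k=1$).
\begin{quote}\em
For $k\ge1$, $\G_k(\Cg)$ is an abelian group. Surgery on claspers in
$I\times\Sigma$ whose leaves represent the labels defines an epimorphism
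$\psi_k\colon\A_k\to\G_k(\Cg)$.
\end{quote}
The images $\F_k^Y\subseteq\Hg$ of the $\F_k(\Cg)$ form the finite-type filtration,
and $\G_k(\Cg)$ maps onto $\G_k^Y=\F_k^Y/\F_{k+1}^Y$.

\section{Trees and the free Lie ring}\label{sec.alg}

In this section $H$ may be any free abelian group. Put $\T=\bigoplus_{k\ge0}\T_k$,
a tree of degree $0$ being a single edge.

A rooted tree, labelled at its other univalent vertices, is a formal bracket of
elements of $H$. Modulo AS, IHX and linearity, such trees form the \emph{free
quasi-Lie ring} $L'$ of \cite{L2}. Its bracket is antisymmetric and satisfies the
Jacobi identity, but $[P,P]$ is not required to vanish. The element $[P,P]$ is
additive in $P$ and is killed by $2$, and the Jacobi identity gives $[[P,P],Q]=0$.
Hence $P\mapsto[P,P]$ induces a homomorphism $q\colon L/2L\to L'$, with central
image and with cokernel $L$.

Joining the roots of two trees gives a symmetric bilinear pairing
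$\la\ ,\ \ra\colon L'\times L'\to\T$. Its values generate $\T$, and
$\la[P,Q],U\ra=\la P,[Q,U]\ra$. For an $H$-tree $T$, let $T_v$ be the rooted tree
obtained by making the univalent vertex $v$ the root. Define
\[
\eta'(T)=\sum_v a_v\otimes T_v\in H\otimes L',\qquad
s(x\otimes P)=\la x,[P,P]\ra .
\]
The relations of $\T$, seen from any root, are relations of $L'$. So these formulas
define homomorphisms $\eta'\colon\T\to H\otimes L'$ and
$s\colon H\otimes L/2L\to\T$. Let $\eta\colon\T\to H\otimes L$ be the reduction of
$\eta'$, and $\eta_k$ its part of degree $k$.

\begin{theorem}\label{th.alg}
The map $\eta$ takes values in $\D$, and for $l\ge1$ there are exact sequences
\begin{gather*}
0\to\T_{2l}\xrightarrow{\ \eta\ }\D_{2l}\to L_{l+1}/2L_{l+1}\to0,\\
0\to H\otimes L_l/2L_l\xrightarrow{\ s\ }\T_{2l-1}\xrightarrow{\ \eta\ }\D_{2l-1}\to0.
\end{gather*}
\end{theorem}

The proof takes place in $L\otimes L$. Consider the commutative diagram
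\[
\begin{CD}
\Lambda^3L\otimes L @>\delta>> \Lambda^2L\otimes L @>\delta>> L\otimes L @>\delta>> L\\
@VpVV @VpVV @VpVV @|\\
\Lambda^4L @>d>> \Lambda^3L @>d>> \Lambda^2L @>d>> L
\end{CD}
\]
in which $p$ is the natural surjection, and both $\delta$ and $d$ are given by
\[
(a_1,\dots,a_n)\longmapsto\sum_{i<j}(-1)^{i+1}
(a_1,\dots,\widehat{a_i},\dots,a_{j-1},[a_i,a_j],a_{j+1},\dots,a_n).
\]
In particular $\delta(a\otimes b)=[a,b]$ and
\begin{equation}\label{eq.delta}
\delta(a\wedge b\otimes c)=[a,b]\otimes c-a\otimes[b,c]+b\otimes[a,c].
\end{equation}
Up to sign, the rows are the Chevalley--Eilenberg complexes of $L$ with
coefficients in $L$ and in $\Z$. Since $L$ is free abelian, the bottom row computes
the Lie algebra homology $H_*(L;\Z)$. Since $L$ is a free Lie ring, this homology
vanishes in dimensions $\ge2$. (See \cite[\S7.7 and \S7.2]{W}. Both facts hold over
any commutative ring.) Thus \emph{the bottom row is exact at $\Lambda^3L$ and at
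$\Lambda^2L$}.

Let $B\subseteq Z$ be the boundaries and the cycles of $\delta$ in $L\otimes L$.
Write $a\cdot b=a\otimes b+b\otimes a$, and define subgroups
$R\subseteq S\subseteq\Gamma$ of $Z$ by
\[
R=\operatorname{span}\{[a,b]\cdot b\},\qquad
S=\operatorname{span}\{a\cdot b\},\qquad
\Gamma=\operatorname{span}\{a\otimes a\}.
\]
If $\{e_i\}$ is an ordered basis of $L$, then $\Gamma$ has a basis consisting of the
$e_i\cdot e_j$ with $i<j$ and the $e_i\otimes e_i$. A basis of $S$ is obtained by
doubling the latter. So $S$ is the symmetric square of $L$, and
$a\mapsto a\otimes a$ induces an isomorphism $L/2L\cong\Gamma/S$.

\begin{lemma}\label{lem.chase}
$B+\Gamma=Z$ and $B\cap\Gamma=R$.
\end{lemma}

\begin{proof}
The kernel of $p$ on $L\otimes L$ is $\Gamma$. Its kernel on $\Lambda^2L\otimes L$
is spanned by the elements $a\wedge b\otimes b$, and
$\delta(a\wedge b\otimes b)=[a,b]\cdot b$ by \eqref{eq.delta}. So $\delta$ maps
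this second kernel onto $R$. In particular $R\subseteq B\cap\Gamma$.

If $z\in Z$, then $pz$ is a cycle. So $pz=dpu=p\delta u$ for some $u$, and
$z-\delta u\in\Gamma$.

If $\delta u\in\Gamma$, then $pu$ is a cycle. So $pu=dpw=p\delta w$ for some $w$.
Then $u-\delta w\in\Ker p$, and $\delta u=\delta(u-\delta w)\in R$.
\end{proof}

The next lemma connects this with trees. The sum over one half of a tree which
occurs in its proof appears in \cite{L2}.

\begin{lemma}\label{lem.r}
$L\otimes L=(H\otimes L)\oplus B$, and the projection $r$ to the first summand
satisfies $r(P\cdot Q)=\eta\la P,Q\ra$ for rooted trees $P,Q$.
\end{lemma}

\begin{proof}
Regard the first factor $L$ as lying in the tensor algebra of $H$, and put
\[
r(x_1x_2\cdots x_n\otimes c)=x_1\otimes[x_2,[x_3,\dots[x_n,c]\dots]]
\qquad(x_i\in H).
\]
This is the identity on $H\otimes L$. For $a,b,c\in L$ we have
$r(ab\otimes c)=r(a\otimes[b,c])$, and so
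\begin{equation}\label{eq.r}
r([a,b]\otimes c)=r(a\otimes[b,c])-r(b\otimes[a,c]).
\end{equation}
That is, $r(B)=0$. On the other hand $H\otimes L$ and $B$ span $L\otimes L$, by
\eqref{eq.delta} and induction on the degree of the first factor. This gives the
splitting.

For trees we have
$\la[P_1,P_2],Q\ra=\la P_1,[P_2,Q]\ra=-\la P_2,[P_1,Q]\ra$, where the sign comes
from reversing one cyclic order. Comparing with \eqref{eq.r}, induction on $P$
shows that $r(P\otimes Q)$ is the sum of $a_v\otimes\la P,Q\ra_v$ over the labelled
vertices $v$ of $P$. The term $r(Q\otimes P)$ supplies the vertices of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.alg}]
By Lemma~\ref{lem.r}, $Z=\D\oplus B$. By Lemma~\ref{lem.chase}, $r$ therefore
induces an isomorphism
\[
\Gamma/R\cong Z/B\cong\D ,
\]
and by Lemma~\ref{lem.r} it carries $S/R$ onto $\eta(\T)$. Hence
$\eta(\T)\subseteq\D$, with quotient $\Gamma/S\cong L/2L$. Here $L_{l+1}$
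contributes to degree $2l$.

Next we find the kernel. In $\eta'\la x,[P,P]\ra$, the terms coming from the two
copies of $P$ cancel in pairs by AS. So
\begin{equation}\label{eq.s}
\eta'\circ s=1\otimes q,
\end{equation}
and in particular $\eta\circ s=0$. Also
$\la[U_1,U_2],[P,P]\ra=\la U_1,[U_2,[P,P]]\ra=0$, so $\im s$ contains every
$\la U,[P,P]\ra$. The pairing thus descends to $L\times L\to\T/\im s$, and
$a\cdot b\mapsto\la a,b\ra$ defines a surjection $S\to\T/\im s$. It kills $R$,
because $\la[a,b],b\ra=\la a,[b,b]\ra=0$. The composite
\[
S/R\twoheadrightarrow\T/\im s\xrightarrow{\ \eta\ }\D
\]
is induced by $r$, so it is injective. Therefore $\Ker\eta=\im s$. Here
$H\otimes L_l$ contributes to degree $2l-1$.

Finally, to see that $s$ is injective it is enough, by \eqref{eq.s}, to show that
$q$ is injective. (This was first proved in \cite{L3}, using Hall bases.) Let
$\Omega=(L\otimes L)/(B+S)$. Let $x\mapsto\bar x$ be the map $H\oplus\Omega\to L$
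which is the inclusion on $H$ and the bracket on $\Omega$. Define
$[x,y]\in\Omega$ to be the class of $\bar x\otimes\bar y$. This bracket on
$H\oplus\Omega$ is antisymmetric because we have divided by $S$, and satisfies the
Jacobi identity because we have divided by $B$. The resulting map
$L'\to H\oplus\Omega$ sends $q(a)$ to the class of $a\otimes a$. If this class
vanishes, then $a\otimes a\in(B\cap\Gamma)+S=S$ by Lemma~\ref{lem.chase}, and so
$a\in2L$.
\end{proof}

\begin{remark}
It follows that $\eta'$ is injective: its kernel lies in $\Ker\eta=\im s$, where
\eqref{eq.s} applies. Levine had shown in \cite{L2} that the image of $\eta'$ is the
kernel of the bracket $H\otimes L'\to L'$. So we also recover the ``Levine
conjecture'' in the form proved in \cite{CST1}.
\end{remark}

\section{Surgery on a clasper}\label{sec.top}

\subsection{Graphs with a cycle}

\begin{theorem}\label{th.cycle}
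If $C$ is a clasper in $M$ whose graph $G$ is connected and contains a cycle, then
$M_C$ is homology bordant to $M$.
\end{theorem}

\begin{proof}
Choose a spanning tree of $G$, an edge $e$ outside it, and an endpoint $v$ of $e$.
Orient the tree away from $v$, orient $e$ toward $v$, and orient any other edges
arbitrarily. Now every vertex is the head of some edge.

Let $C'$ consist of the components of $C$ at the tails of edges, and $C''$ of those
at the heads. Then $C'$ contains no leaf, no clasped pair, and at most two of the
three rings at any vertex. So it is a $0$-framed unlink in $N$, and surgery on it has
the same effect as attaching one $1$-handle to $I\times M$ for each edge. Attach
$2$-handles along $C''$ to obtain a bordism $W$ from $M$ to $M_C$. The linking
numbers of the Borromean rings are zero, so the $2$-handle of an edge runs
algebraically $\pm1$ times over the $1$-handle of that edge and zero times over the
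others. Hence $H_*(W,M)=0$, and by duality $H_*(W,M_C)=0$.
\end{proof}

\subsection{Trees}

Now let $C$ be a clasper in $M$ whose graph is a tree $T$ of degree $k$. Put
$\Pi=\pi_1(M_C)$, and let $\mu_h$ be a meridian of $K_h$. Conjugation acts trivially
on the graded Lie ring $\bigoplus_n\Pi_n/\Pi_{n+1}$, so the choice of paths to the
base point will not matter.

We orient the components so that each clasp has linking number $-1$. The cyclic
order $(h,h',h'')$ at a vertex is the one for which, in the Borromean rings, the
longitude of $K_h$ is a commutator $[\mu_{h'},\mu_{h''}]$. The other usual
conventions only change $\psi_k$ by a sign depending on $k$. For a univalent vertex
$v$, let $m_v\subset\partial N$ be a meridian of its leaf, and let
$\ell_v\subset\partial N$ be the parallel given by the framing.

\begin{lemma}\label{lem.mer}
$m_v\in\Pi_{k+1}$, and its class in $\Pi_{k+1}/\Pi_{k+2}$ is the bracket $T_v$
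evaluated on the classes $\ell_w\in\Pi/\Pi_2$.
\end{lemma}

\begin{proof}
The longitudes of $C$ are trivial in $\Pi$. This gives one relation for each
half-edge $h$.

Suppose $h$ is at a univalent vertex $w$. The annulus between the longitude of $K_h$
and $\ell_w$ is pierced once, by $K_{\bar h}$. Hence $\mu_{\bar h}=\ell_w$ in
$\Pi/\Pi_2$.

Suppose $h$ is at a trivalent vertex, with cyclic order $(h,h',h'')$. In the
complement of the other two Borromean rings, $K_h$ bounds a surface of genus one (a
disk with a tube added) which has a symplectic basis consisting of meridians of
$K_{h'}$ and $K_{h''}$. After the clasps are made, this surface is pierced once, by
$K_{\bar h}$. Hence $\mu_{\bar h}=[\mu_{h'},\mu_{h''}]$ in $\Pi$, after replacing
each meridian by a suitable conjugate.

Let $T_h$ be the rooted branch of $T$ which is entered by leaving the vertex of $h$
along $h$. These branches obey the same recursion: $T_{\bar h}$ is the single vertex
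$w$ in the first case, and $T_{\bar h}=[T_{h'},T_{h''}]$ in the second. By induction
on the number $n$ of labelled vertices of $T_h$, the meridian $\mu_h$ lies in $\Pi_n$
and represents $T_h$ modulo $\Pi_{n+1}$. If $h$ is the half-edge at $v$, then
$\mu_h=m_v$, $T_h=T_v$ and $n=k+1$.
\end{proof}

\begin{proposition}\label{prop.tree}
If $M$ is a homology cylinder, then $\rho_k(M_C)=\rho_k(M)$. If $M=I\times\Sigma$ and
the leaves represent the labels of $T$, then $J_k(M_C)=\eta(T)$.
\end{proposition}

\begin{proof}
The exterior $E$ of $N$ lies in both $M$ and $M_C$. Since $T$ is a tree, $M$ is
obtained from $E$ by attaching $2$-handles along the $m_v$ and a $3$-handle. By
Lemma~\ref{lem.mer}, the map $\pi_1(E)\to\Pi$ therefore induces a homomorphism
$\pi_1(M)\to\Pi/\Pi_{k+1}$. It commutes with $i^+$ and $i^-$, which proves the first
statement.

Let $M=I\times\Sigma$, and identify $\Pi_n/\Pi_{n+1}$ with $L_n$ by $i^-$. The
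homomorphism just constructed shows that $\ell_v$ has class $a_v$. For $\xi\in F$,
the loop $i^+(\xi)\,i^-(\xi)^{-1}$ bounds the singular disk $I\times\xi$ in $M$. Its
intersection number with the leaf at $v$ is $\xi\bullet a_v$ (this fixes the sign of
the intersection form). So in $\pi_1(E)$ this loop is a product of conjugates of the
$m_v^{\pm1}$, in which $m_v$ has total exponent $\xi\bullet a_v$. By
Lemma~\ref{lem.mer}, its class in $\Pi_{k+1}/\Pi_{k+2}$ is
$\sum_v(\xi\bullet a_v)\,T_v$. Thus $J_k(M_C)=\sum_va_v\otimes T_v$.
\end{proof}

\section{Comparison of the filtrations}

On $\A_1^t$ we define $\eta_1$ by forgetting the framings and applying $\eta$.

\begin{theorem}\label{th.main}
For every $k\ge1$ we have $\F_k^Y\subseteq\F_k^w$, and there is a commutative diagram
\[
\begin{CD}
\A_k @>\psi_k>> \G_k(\Cg)\\
@VVV @VVV\\
\A_k^t @>\theta_k>> \G_k^Y @>\iota_k>> \G_k^w @>J_k>\cong> \D_k
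\end{CD}
\]
in which $\iota_k$ is induced by the inclusion, $\theta_k$ is onto, and the composite
of the bottom row is $\eta_k$. Furthermore:
\begin{itemize}
\item[\rm(a)] If $k=2l$, then $\theta_k$ is an isomorphism and there is an exact
sequence
\[
0\to\G_k^Y\to\G_k^w\to L_{l+1}/2L_{l+1}\to0.
\]
\item[\rm(b)] If $k=2l-1>1$, then $\Ker\theta_k\subseteq s(H\otimes L_l/2L_l)$ and
there is an exact sequence
\[
H\otimes L_l/2L_l\xrightarrow{\ \theta_k\circ s\ }\G_k^Y\to\G_k^w\to0.
\]
\item[\rm(c)] $\theta_1$ is an isomorphism, $\iota_1$ is onto, and
$\G_1^Y\cong\G_1^w\oplus V\cong\Lambda^3H\oplus V$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof, except for {\rm(c)}]
Surgery on a clasper of degree $k$ preserves $\rho_k$. This follows from
Proposition~\ref{prop.tree} if the graph is a tree, and from Theorem~\ref{th.cycle}
if it is not. So $\F_k^Y\subseteq\F_k^w$. By Theorem~\ref{th.cycle} again, the
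epimorphism $\A_k\to\G_k^Y$ kills the graphs with a cycle, and so induces an
epimorphism $\theta_k$. Proposition~\ref{prop.tree} gives $J_k\iota_k\theta_k=\eta_k$.
Consequently
\[
\Ker\theta_k\subseteq\Ker\eta_k,\qquad
\Ker\iota_k=\theta_k(\Ker\eta_k),\qquad
\operatorname{Coker}\iota_k\cong\operatorname{Coker}\eta_k ,
\]
and (a) and (b) follow from Theorem~\ref{th.alg}.
\end{proof}

In degree one we follow \cite{L1} in detecting $V$ by the invariants of Birman and
Craggs \cite{BC}, and we realize their values by claspers as in \cite{MM}. We need the
following formula \cite[Corollary 2.4]{Me}.
\begin{quote}\em
Suppose that disjoint claspers of degree one are given in an integral homology sphere,
and that the leaves of the $i$th have framings $f^i_1,f^i_2,f^i_3$. Then surgery on
them changes the Rochlin invariant by $\sum_if^i_1f^i_2f^i_3$ mod $2$.
\end{quote}

\begin{proof}[Proof of {\rm(c)}]
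By Theorem~\ref{th.alg}, $\eta_1$ is onto and $\D_1\cong\T_1/\im s=\Lambda^3H$. Since
$\A_1\cong\Lambda^3H\oplus V$, the kernel of $\eta_1$ is $V$. So $\iota_1$ is onto,
$\Ker\theta_1\subseteq V$ and $\Ker\iota_1=\theta_1(V)$. It suffices to find $|V|$
distinct elements of $\Ker\iota_1$.

View $\Sigma$ as a disk with $2g$ bands, and let $c_1,\dots,c_{2g}$ be their core
circles, framed by the surface. For each $t\in(\Z/2)^{2g}$, by putting full twists in
the bands, imbed $I\times\Sigma$ in $S^3$ so that $c_i$ has framing $t_i$ mod $2$. If
$\rho_1(M)$ is the identity, replacing $I\times\Sigma$ by $M$ gives a homology sphere.
Let $\beta_t(M)$ be its Rochlin invariant. This is a homology bordism invariant of $M$.
It is also invariant under $Y_2$-equivalence. Indeed, by Theorem~\ref{th.cycle} we need
only consider trees of degree two. Cutting the middle edge replaces such a clasper by
two claspers of degree one, each with a $0$-framed leaf \cite[move 2]{H}, and the
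formula above applies. Thus $\beta_t$ is a well-defined function on $\G_1^Y$.

To each of the monomials $1$, $t_i$ and $t_it_j$ $(i<j)$ assign a clasper of degree one
in $I\times\Sigma$. It has a leaf parallel to $c_i$ for each variable $t_i$ in the
monomial, and its remaining leaves are small $1$-framed unknots. At least one label is
$0$, so the surgered cylinder lies in $\Ker\iota_1$. If $f$ is a sum of distinct
monomials of this kind, let $M_f$ be a product of the corresponding cylinders. The
formula gives $\beta_t(M_f)=f(t)$. There are $|V|$ such sums, and they are distinct as
functions of $t$.
\end{proof}

\begin{corollary}
For every $k\ge1$, the maps $\theta_k$, $\iota_k$ and $\eta_k$ become isomorphisms after
tensoring with $\Z[\frac12]$. For even $k$, the group $\G_k^Y$ is free abelian of the
same rank as $\D_k$.\qed
\end{corollary}

\begin{remark}\label{rem.sharp}
The two assertions of \cite[Theorem 3]{L1} which are modified in Theorem~\ref{th.main}
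cannot be restored. If $g\ge1$ then no $L_n$ is zero, so by Theorem~\ref{th.alg} the
map $\eta_k$ is not an isomorphism for any $k>1$.

If $g\ge2$, then $\theta_k$ is not injective for any odd $k=2l-1>1$. For otherwise
$\Ker\iota_k$ would have dimension
\[
\rk(H\otimes L_l)=\rk L_{l+1}+\rk\D_{l-1}
\]
over $\Z/2$. By \cite[Theorem 6]{CST2}, its dimension is $\rk L_{l+1}$ when $l$ is even,
and at most $\rk L_{l+1}+\rk L_{(l+1)/2}$ when $l$ is odd. Now if $x,y,z$ are distinct
basis elements of $H$, then $\eta\la x,(\operatorname{ad}z)^{l-1}y\ra$ is non-zero
mod $2$. So $\rk\D_{l-1}>0$, and for odd $l$ Theorem~\ref{th.alg} gives
$\rk\D_{l-1}>\rk L_{(l+1)/2}$, a contradiction. The exact kernel of $\theta_k$ is
determined in \cite{CST2} for $k\equiv3$ mod $4$. For $k\equiv1$ mod $4$, $k>1$, it is
related there to the higher-order Arf invariants, a problem which we do not address.
\end{remark}

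\begin{thebibliography}{CST3}

\bibitem[BC]{BC} J. Birman and R. Craggs, \emph{The $\mu$-invariant of 3-manifolds and
certain structural properties of the group of homeomorphisms of a closed, oriented
2-manifold}, Trans. Amer. Math. Soc. 237 (1978), 283--309.

\bibitem[CST1]{CST1} J. Conant, R. Schneiderman and P. Teichner, \emph{Tree homology and
a conjecture of Levine}, Geom. Topol. 16 (2012), 555--600.

\bibitem[CST2]{CST2} J. Conant, R. Schneiderman and P. Teichner, \emph{Geometric
filtrations of string links and homology cylinders}, Quantum Topol. 7 (2016), 281--328;
arXiv:1202.2482.

\bibitem[CST3]{CST3} J. Conant, R. Schneiderman and P. Teichner, \emph{Universal
quadratic forms and Whitney tower intersection invariants}, Geom. Topol. Monogr. 18
(2012), 35--60.

\bibitem[CT]{CT} J. Conant and P. Teichner, \emph{Grope cobordism of classical knots},
Topology 43 (2004), 119--156.

\bibitem[C]{C} Y. Cornulier, \emph{On the Koszul map of Lie algebras}, arXiv:1403.3895.

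\bibitem[GGP]{GGP} S. Garoufalidis, M. Goussarov and M. Polyak, \emph{Calculus of clovers
and finite type invariants of 3-manifolds}, Geom. Topol. 5 (2001), 75--108.

\bibitem[GL]{GL} S. Garoufalidis and J. Levine, \emph{Tree-level invariants of
three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math.
73 (2005), 173--203.

\bibitem[Go]{Go} M. Goussarov, \emph{Finite type invariants and $n$-equivalence of
3-manifolds}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 517--522.

\bibitem[H]{H} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom.
Topol. 4 (2000), 1--83.

\bibitem[HM]{HM} K. Habiro and G. Massuyeau, \emph{From mapping class groups to monoids
of homology cobordisms: a survey}, Handbook of Teichm\"uller theory III, Eur. Math. Soc.
(2012); arXiv:1003.2512.

\bibitem[L1]{L1} J. Levine, \emph{Homology cylinders: an enlargement of the mapping class
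group}, Algebr. Geom. Topol. 1 (2001), 243--270.

\bibitem[L2]{L2} J. Levine, \emph{Addendum and correction to: Homology cylinders: an
enlargement of the mapping class group}, Algebr. Geom. Topol. 2 (2002), 1197--1204.

\bibitem[L3]{L3} J. Levine, \emph{Labeled binary planar trees and quasi-Lie algebras},
Algebr. Geom. Topol. 6 (2006), 935--948.

\bibitem[MM]{MM} G. Massuyeau and J.-B. Meilhan, \emph{Characterization of
$Y_2$-equivalence for homology cylinders}, J. Knot Theory Ramifications 12 (2003),
493--522.

\bibitem[Me]{Me} J.-B. Meilhan, \emph{Borromean surgery formula for the Casson
invariant}, Algebr. Geom. Topol. 8 (2008), 787--801; arXiv:math/0509335.

\bibitem[P]{P} T. Pirashvili, \emph{On Leibniz homology}, Ann. Inst. Fourier 44 (1994),
401--411.

\bibitem[St]{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2
(1965), 170--181.

\bibitem[W]{W} C. Weibel, \emph{An introduction to homological algebra}, Cambridge Univ.
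Press (1994).

\end{thebibliography}

\end{document}
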